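\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{enumitem}
\usepackage{hyperref}

\DeclareMathOperator{\cf}{cf}

\newcommand{\axiom}[1]{\mathsf{#1}}
\newcommand{\CH}{\axiom{CH}}
\newcommand{\PFA}{\axiom{PFA}}
\newcommand{\MA}{\axiom{MA}}
\newcommand{\BA}{\axiom{BA}}
\newcommand{\ZFC}{\axiom{ZFC}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cont}{\mathfrak{c}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{claim}[thm]{Claim}
\newtheorem{fact}[thm]{Fact}

\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{quest}[thm]{Question}

\title{A solution to Hagendorf's problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

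\begin{document}

\begin{abstract}
An order type $\varphi$ is \emph{Hagendorf} if it is strictly indecomposable to the right, each of its strict subtypes embeds in a proper initial segment, and yet $\varphi$ is not an ordinal. Hagendorf's question whether there are such types dates from the 1970s. Larson ruled out scattered examples and singled out the real and the $\sigma$-scattered types for further study. Schilhan and Weinert recently found examples under additional set-theoretic hypotheses.

We settle the problem, and both of Larson's cases, in $\ZFC$. There are $2^{\mathfrak c}$ pairwise incomparable real Hagendorf types, and there is no $\sigma$-scattered one. The first result comes from a family of $2^{\mathfrak c}$ pairwise incomparable sets of reals which all have the same strict subtypes.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Foreword}

A subset of a well-order is isomorphic either to the whole order or to a proper initial segment. One may ask to what extent this behaviour characterizes well-orders. Hagendorf proposed a precise version of this question for indecomposable orders, with embeddability in place of isomorphism. We show that his characterization is correct for countable unions of scattered orders, and that it fails for sets of reals. Neither statement needs any axiom beyond $\ZFC$.

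\subsection{Basic notions}

All orders are linear, and ``increasing'' means strictly increasing. We write $\psi\leq\varphi$, and call $\psi$ a \emph{subtype} of $\varphi$, if an order of type $\psi$ embeds in one of type $\varphi$. If also $\varphi\not\leq\psi$, then $\psi$ is a \emph{strict subtype} and we write $\psi<\varphi$. If $\psi\leq\varphi\leq\psi$, the two types are \emph{equimorphic}. The same notation is used for orders. For subsets $I,J$ of a fixed order, however, $I<J$ means that all points of $I$ precede all points of $J$.

The reverse of $\varphi$ is $\varphi^*$, the type of $\Q$ is $\eta$, and $\cont=2^{\aleph_0}$. A \emph{real type} is a subtype of $\R$. The sum $\sum_{d\in D}\varphi_d$ arises from the order $D$ by replacing each point $d$ with a copy of $\varphi_d$. It is a \emph{$D$-sum of $\cA$} if every $\varphi_d$ belongs to $\cA$. The product $\varphi\psi$ is the sum of $\psi$ many copies of $\varphi$, so that $\varphi\omega=\varphi+\varphi+\cdots$. Regular cardinals are understood to be infinite.

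An order is \emph{scattered} if it does not embed $\eta$, and \emph{$\sigma$-scattered} if it is a countable union of scattered suborders. We use two classical theorems. By Hausdorff \cite{Hausdorff}, the scattered types are exactly those generated from $0$ and $1$ by well-ordered and reverse well-ordered sums. By Laver \cite{Laver}, the $\sigma$-scattered types are well-quasi-ordered by $\leq$. In particular, every non-empty set of them has a minimal element.

A type $\varphi$ is \emph{strictly indecomposable to the right} if it embeds in each of its non-empty final segments and in none of its proper initial segments.

\subsection{Hagendorf's Problem}

We follow the terminology of \cite{SW}.

\begin{definition}
An order type $\varphi$, or an order of that type, is \emph{Hagendorf} if
\begin{enumerate}
\item $\varphi$ is strictly indecomposable to the right,
\item $\psi+1\leq\varphi$ for every $\psi<\varphi$,
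\item $\varphi$ is not an ordinal.
\end{enumerate}
\end{definition}

\begin{quest}[Hagendorf, Larson; see \cite{Larson}]\label{q:main}
Is there a Hagendorf type? Is there a real one? Is there a $\sigma$-scattered one?
\end{quest}

Galvin showed that there is no countable example, and Larson \cite{Larson} proved that there is no scattered one.

\subsection{Further background}

The first positive results are due to Schilhan and Weinert \cite{SW}. They obtained a Hagendorf order from Baumgartner's Axiom $\BA$, and they present an observation of Ervin that $(C+C^*)\omega$ is Hagendorf when $C$ is a minimal Countryman line. Using the higher Countryman lines of Cummings, Eisworth and Moore \cite{CEM}, they deduced that the non-existence of Hagendorf orders would yield an inner model with a measurable cardinal $\mu$ of Mitchell order $\mu^{++}$. They also found real Hagendorf orders under $\diamondsuit$, under $\PFA$, and in a model of Abraham, Rubin and Shelah. Existence in $\ZFC$ is the main question left open in \cite{SW}. For real types it is left open there even under $\CH$, and so is the $\sigma$-scattered case.

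\subsection{This Paper}

We answer all three parts of Question~\ref{q:main}.

In Section~\ref{sec:sigma} we prove that \emph{no $\sigma$-scattered order is Hagendorf}. This is Theorem~\ref{thm:nosigma}. Schilhan and Weinert suggested that the missing ingredient is a $\sigma$-scattered version of their trichotomy \cite[Theorem 2.5]{SW}, and Theorem~\ref{thm:tri} provides one. We combine it with an analysis of the subtypes $\rho$ that satisfy $\rho+\rho\leq\rho$. For scattered orders we rely on Larson's theorem.

In Section~\ref{sec:real} we prove that \emph{there are $2^\cont$ pairwise incomparable real Hagendorf types}. This is Theorem~\ref{thm:real}. Two ideas are taken from \cite{SW}. One is Ervin's alternating sum. The other, from the construction under $\diamondsuit$, is to close a set of reals under maps that send a countable dense part of it into a fixed countable set of forbidden points, from which no later map returns. The underlying diagonalization against monotone functions is that of Sierpi\'nski and of Dushnik and Miller, cf. \cite{DM}, \cite{Sierpinski}, \cite{vanMill}.

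Three changes remove the need for additional axioms. First, the blocks of our alternating sum are invariant under a group of affine maps, so plain density can replace the condition which is guessed by a diamond sequence in \cite{SW}. Second, each new map is chosen from a pointwise monotone family of $\cont$ candidates, which allows us to respect any set of fewer than $\cont$ earlier commitments. Third, all maps are entire functions. Together with the perfect set theorem for analytic sets, this means that the Baire Category Theorem is only ever applied to countably many sets.

Section~\ref{sec:questions} answers the remaining questions of \cite{SW} and lists some new ones.

\section{\texorpdfstring{$\sigma$}{Sigma}-scattered orders}\label{sec:sigma}

\begin{thm}\label{thm:nosigma}
No $\sigma$-scattered order is Hagendorf.
\end{thm}

This will follow from Theorem~\ref{thm:double}, which uses only one consequence of being Hagendorf: the sum of two strict subtypes is again a subtype.

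\subsection{General considerations}

\begin{definition}
For regular cardinals $\alpha$ and $\beta$, let $\cM_{\alpha\beta}$ be the class of $\sigma$-scattered orders that embed neither $\alpha^*$ nor $\beta$.
\end{definition}

If $D\in\cM_{\alpha\beta}$, then $D+D$ and $2D$ belong to $\cM_{\alpha\beta}$ as well. The next two lemmas are known. The first goes back to Hausdorff, and the second is a form of the universality of Laver's types $\eta_{\alpha\beta}$, see \cite[Section 3]{Laver}. We include proofs of the versions we need.

\begin{lemma}\label{lem:size}
If $\lambda=\max(\alpha,\beta)$ is uncountable, then each $D\in\cM_{\alpha\beta}$ has size less than $\lambda$.
\end{lemma}

\begin{proof}
For scattered $D$, use induction along Hausdorff's hierarchy and the regularity of $\lambda$, noting that a well-ordered or reverse well-ordered sum in $\cM_{\alpha\beta}$ has fewer than $\lambda$ non-empty summands. The general case follows as $\cf(\lambda)>\omega$.
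\end{proof}

\begin{lemma}[essentially Laver]\label{lem:universal}
Let $\alpha,\beta$ be regular and let $Q$ be a dense order with at least two points. Suppose that for all $p<q$ in $Q$, the interval $(p,q)$ embeds $\mu$ for every regular $\mu<\beta$, and $\mu^*$ for every regular $\mu<\alpha$. Then every $D\in\cM_{\alpha\beta}$ embeds in $Q$.
\end{lemma}

\begin{proof}
By induction, every ordinal $\gamma<\beta$ embeds in every interval $(p,q)$. Successor steps use density. For limit $\gamma$, split $\gamma$ into $\cf(\gamma)$ shorter blocks and place them between consecutive terms of an increasing $\cf(\gamma)$-sequence in $(p,q)$. The same holds for $\gamma^*$ when $\gamma<\alpha$.

Next, every scattered $S\in\cM_{\alpha\beta}$ embeds in every $(p,q)$, by induction along Hausdorff's hierarchy. Indeed, if $S=\sum_{i<\gamma}S_i$ with non-empty summands, then $\gamma<\beta$. So we can take an increasing sequence $\langle q_i:i\leq\gamma\rangle$ in $(p,q)$ and embed $S_i$ in $(q_i,q_{i+1})$. Reverse sums are symmetric.

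Now write $D$ as an increasing union of scattered sets $D_n$, with $D_0=\emptyset$. By a \emph{cut} of an order we mean a partition $(I,J)$ of it with $I<J$, where either part may be empty. We construct embeddings $e_n\colon D_n\to Q$, each extending the previous one, such that for every cut $(I,J)$ of $D_n$ there are $p<q$ with $e_n[I]<\{p,q\}<e_n[J]$. The empty map $e_0$ has this property.

Given $e_n$, fix a cut $(I,J)$ of $D_n$ and such $p<q$. Let $S$ be the set of points of $D_{n+1}$ lying between $I$ and $J$, and form $S'$ by inserting two new points into every cut of $S$. Each closed interval of $S'$ with at least three points meets $S$. Hence a copy of $\eta$, $\alpha^*$ or $\beta$ in $S'$ would give one in $S$. So $S'$ is a scattered member of $\cM_{\alpha\beta}$ and embeds in $(p,q)$. Let $e_{n+1}$ agree with this embedding on $S$, and do this for all cuts of $D_n$. A cut of $D_{n+1}$ is determined by a cut of $D_n$ and a cut of the corresponding set $S$, and the images of the two points inserted there are as required. Finally, $\bigcup_n e_n$ embeds $D$ in $Q$.
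\end{proof}

\begin{definition}
A set $\cA$ of order types is \emph{additive} if it contains $1$ and is closed under subtypes and finite sums. In this case, $\alpha(\cA)$ is the least regular $\alpha$ such that $\cA$ is not closed under $\alpha^*$-sums, and $\beta(\cA)$ is the least regular $\beta$ such that $\cA$ is not closed under $\beta$-sums. An order is \emph{$\cA$-large} if it embeds every member of $\cA$, and \emph{$\cA$-small} otherwise.
\end{definition}

Both cardinals exist because $\cA$ is a set. By induction on $\gamma$, the set $\cA$ is closed under $\gamma$-sums for all ordinals $\gamma<\beta(\cA)$, and under $\gamma^*$-sums for all $\gamma<\alpha(\cA)$.

\begin{thm}\label{thm:tri}
Let $\cA$ be additive, $\alpha=\alpha(\cA)$ and $\beta=\beta(\cA)$. For every $\sigma$-scattered $\cA$-large order $L$, at least one of these statements is true.
\begin{enumerate}
\item $L$ embeds all $\beta$-sums of $\cA$.
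\item $L$ embeds all $\alpha^*$-sums of $\cA$.
\item For each $D\in\cM_{\alpha\beta}$ there are $\cA$-large sets $L_d\subseteq L$, for $d\in D$, with $L_d<L_{d'}$ whenever $d<d'$. In particular, $L$ embeds all $D$-sums of $\cA$.
\end{enumerate}
\end{thm}

\begin{proof}
Assume that (1) and (2) fail. We drop the prefix $\cA$ from ``large'' and ``small''. Singletons are small. If $J_0<J_1$ are small, as witnessed by $\psi_0,\psi_1\in\cA$, then $\psi_0+\psi_1$ witnesses that $J_0\cup J_1$ is small. We therefore obtain an equivalence relation with convex classes by declaring two points equivalent when the closed interval between them is small. Let $Q$ be the ordered set of classes. It embeds in $L$, so it is $\sigma$-scattered. The open interval between two inequivalent points is large, so the failure of (1) and (2) gives $Q\in\cM_{\alpha\beta}$.

The following claim adapts the proof of \cite[Proposition 2.4]{SW}.

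\begin{claim}
Each class $E\in Q$ is small.
\end{claim}

\begin{proof}
Suppose that $E$ is large and let $x\in E$. One of $E\cap(-\infty,x]$ and $E\cap[x,\infty)$ is large. The situation is symmetric, so assume that $J=E\cap[x,\infty)$ is. All intervals $[x,y]$ with $y\in J$ are small. Thus $J$ has no maximum and all its non-empty final segments are large. Let $\mu=\cf(J)$ and let $\langle x_i:i<\mu\rangle$ be increasing and cofinal in $J$.

\underline{Case 1}: $\mu<\beta$. Choose $\psi_i\in\cA$ with $\psi_i\not\leq[x,x_i]$. The type $(\sum_{i<\mu}\psi_i)+1$ belongs to $\cA$, so it embeds in $J$. Since it has a maximum, it embeds in some $[x,x_i]$. This contradicts the choice of $\psi_i$.

\underline{Case 2}: $\mu\geq\beta$. For $\psi\in\cA$ we have $\psi+1\in\cA$, so above any point of $J$ there is a copy of $\psi$ which is bounded in $J$. The union of fewer than $\beta$ bounded subsets of $J$ is bounded. Hence any $\beta$-sum of $\cA$ can be embedded in $J$ one summand at a time, contrary to the failure of (1).
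\end{proof}

As $L$ is large, $Q$ has at least two points. For $p<q$ in $Q$, let $L(p,q)$ be the union of the classes strictly between $p$ and $q$. The set $p\cup L(p,q)\cup q$ is large while $p$ and $q$ are small, so $L(p,q)$ is large. In particular $Q$ is dense, and so $\alpha$ and $\beta$ are uncountable. By Lemma~\ref{lem:size}, $|Q|<\max(\alpha,\beta)$. For each class, choose a member of $\cA$ which does not embed in it. Adding these up along $|Q|$ if $|Q|<\beta$, and along $|Q|^*$ otherwise, we obtain one type $\psi\in\cA$ that embeds in no class.

Let $p<q$ and let $\mu<\beta$ be regular. Then $\psi\mu\in\cA$, so $L(p,q)$ contains $\mu$ consecutive copies of $\psi$. Each copy meets at least two classes. Choosing two of them and keeping the lower one, we get an increasing $\mu$-sequence in $(p,q)$. Symmetrically, $\mu^*\leq(p,q)$ for regular $\mu<\alpha$.

Thus Lemma~\ref{lem:universal} applies to $Q$. Given $D\in\cM_{\alpha\beta}$, embed $2D$ in $Q$, let $p_d<q_d$ be the two points corresponding to $d\in D$, and put $L_d=L(p_d,q_d)$.
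\end{proof}

\subsection{Doubling types}

\begin{definition}
A type $\rho\neq0$ is \emph{doubling} if $\rho+\rho\leq\rho$.
\end{definition}

\begin{lemma}\label{lem:doubling}
Let $\rho$ be doubling.
\begin{enumerate}
\item The types $1+\rho+1$, $\rho\omega$ and $\rho\omega^*$ embed in $\rho$.
\item If $\rho$ embeds in a well-ordered or reverse well-ordered sum, then it embeds in one of the summands.
\item For every type $\varphi$ there is an order $D\leq\varphi$ such that $\varphi$ is a $D$-sum of types that do not embed $\rho$, and such that for every regular $\mu$,
\[
\mu\leq D\ \Rightarrow\ \rho\mu\leq\varphi
\qquad\text{and}\qquad
\mu^*\leq D\ \Rightarrow\ \rho\mu^*\leq\varphi.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(1) We have $1+\rho+1\leq\rho+\rho+\rho\leq\rho$. Find two consecutive copies of $\rho$ in $\rho$, then two more inside the right one, and so on. This gives $\rho\omega\leq\rho$. Using left copies gives $\rho\omega^*\leq\rho$.

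(2) Given a copy of $\rho\omega^*$ in a well-ordered sum, consider the first summand it meets. This summand contains a non-empty initial segment of the copy, and hence a copy of $\rho$. For reverse sums use $\rho\omega$.

(3) In an order of type $\varphi$, call two points equivalent if the closed interval between them does not embed $\rho$. Since $\rho$ is infinite, (2) shows that this is an equivalence relation with convex classes. Let $D$ be the quotient. Since $1+\rho+1\leq\rho$, no class embeds $\rho$, whereas the open interval between any two inequivalent points does. The assertion follows.
\end{proof}

\begin{prop}\label{prop:notwins}
Two $\sigma$-scattered doubling types with the same strict subtypes are equimorphic.
\end{prop}

\begin{proof}
Let $\rho$ and $\tau$ be such types and let $\cA$ be the set of their strict subtypes. By Lemma~\ref{lem:doubling}(2), a well-ordered or reverse well-ordered sum of $\cA$ that embeds in $\rho$ or in $\tau$ belongs to $\cA$. As $\rho+\rho\leq\rho$, it follows that $\cA$ is additive. Put $\alpha=\alpha(\cA)$ and $\beta=\beta(\cA)$. It also follows that some $\beta$-sum and some $\alpha^*$-sum of $\cA$ embed in neither $\rho$ nor $\tau$.

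In particular, $\rho\beta\not\leq\rho$ and $\rho\alpha^*\not\leq\rho$. So Lemma~\ref{lem:doubling}(3), with $\varphi=\rho$, presents $\rho$ as a $D$-sum of $\cA$ for some $D\in\cM_{\alpha\beta}$. The type $\tau$ is $\cA$-large and satisfies neither (1) nor (2) of Theorem~\ref{thm:tri}. Hence $\rho\leq\tau$. By symmetry, $\tau\leq\rho$.
\end{proof}

\subsection{No \texorpdfstring{$\sigma$}{sigma}-scattered Hagendorf order}

\begin{thm}\label{thm:double}
Let $\varphi\geq\eta$ be $\sigma$-scattered, and suppose that $\psi+\chi\leq\varphi$ for all $\psi,\chi<\varphi$. Then $\varphi+\varphi\leq\varphi$.
\end{thm}

\begin{proof}
Let $U$ be the set of doubling subtypes of $\varphi$. It contains $\eta$. For $\rho\in U$, put
\[
\cA_\rho=\{\psi\leq\varphi:\rho\not\leq\psi\}.
\]
By Lemma~\ref{lem:doubling}(2), a well-ordered or reverse well-ordered sum of $\cA_\rho$ belongs to $\cA_\rho$ if and only if it embeds in $\varphi$. All members of $\cA_\rho$ are strict subtypes of $\varphi$, so the hypothesis implies that $\cA_\rho$ is additive. Write $\alpha_\rho=\alpha(\cA_\rho)$ and $\beta_\rho=\beta(\cA_\rho)$. Then $\beta_\rho$ is the least regular $\beta$ for which some $\beta$-sum of $\cA_\rho$ fails to embed in $\varphi$, and similarly for $\alpha_\rho$. This has two consequences.
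\begin{enumerate}[label=(\alph*)]
\item If $\rho\leq\tau$ are in $U$, then $\cA_\rho\subseteq\cA_\tau$, and so $\alpha_\tau\leq\alpha_\rho$ and $\beta_\tau\leq\beta_\rho$.
\item Every $\cA_\rho$-large subtype of $\varphi$ satisfies (3) of Theorem~\ref{thm:tri} for $\cA_\rho$.
\end{enumerate}

For each $\rho\in U$, use Laver's theorem to choose a minimal $\cA_\rho$-large subtype $\hat\rho$ of $\varphi$. By (b) with $D=2$, there are $\cA_\rho$-large types $\psi_0,\psi_1$ with $\psi_0+\psi_1\leq\hat\rho$. By minimality, both embed $\hat\rho$. Thus $\hat\rho\in U$.

\begin{claim}
Any two members of $U$ have a common upper bound in $U$.
\end{claim}

\begin{proof}
Suppose that $\rho,\tau\in U$ have none. Then $\tau\in\cA_\rho$, so $\tau\leq\hat\rho$. If $\hat\rho\leq\nu\in U$, then $\tau\leq\nu$, hence $\rho\not\leq\nu$, and hence $\nu\leq\hat\rho$. So $\hat\rho$ is a maximal element of $U$ above $\tau$. Likewise $\hat\tau$ is a maximal element of $U$ above $\rho$. Replacing the pair $\rho,\tau$ by $\hat\tau,\hat\rho$, we may assume that $\rho$ and $\tau$ are themselves maximal in $U$.

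For this pair we again have $\tau\leq\hat\rho$, and now maximality gives $\hat\rho\leq\tau$. Every $\psi<\rho$ lies in $\cA_\rho$ and therefore embeds in $\tau$. In fact $\psi<\tau$, because $\tau\not\leq\rho$. By symmetry, $\rho$ and $\tau$ have the same strict subtypes. They are then equimorphic by Proposition~\ref{prop:notwins}, a contradiction.
\end{proof}

By the claim and (a), there is $\rho\in U$ for which $\alpha=\alpha_\rho$ and $\beta=\beta_\rho$ both take their least possible values. Choose $\tau\in U$ above $\rho$ and $\hat\rho$. By (a), $\alpha_\tau=\alpha$ and $\beta_\tau=\beta$.

Every member of $\cA_\rho$ embeds in $\tau$, so every $\beta$-sum of $\cA_\rho$ embeds in $\tau\beta$. Consequently $\tau\beta\not\leq\varphi$, and in the same way $\tau\alpha^*\not\leq\varphi$. By Lemma~\ref{lem:doubling}(3), $\varphi$ is a $D$-sum of $\cA_\tau$ for some $D\in\cM_{\alpha\beta}$. So $\varphi+\varphi$ is a $(D+D)$-sum of $\cA_\tau$, where $D+D\in\cM_{\alpha_\tau\beta_\tau}$. By (b), applied to $\cA_\tau$, this sum embeds in $\varphi$.
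\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:nosigma}]
Suppose that $\varphi$ is $\sigma$-scattered and Hagendorf. No scattered type is Hagendorf \cite{Larson}, so $\eta\leq\varphi$. If $\psi,\chi<\varphi$, then $\psi$ embeds in a proper initial segment of $\varphi$. The complementary final segment embeds $\varphi$, and hence $\chi$. Thus $\psi+\chi\leq\varphi$. Theorem~\ref{thm:double} gives $\varphi+\varphi\leq\varphi$, so $\varphi$ embeds in a proper initial segment of itself. This is a contradiction.
\end{proof}

\section{Real Hagendorf orders in \texorpdfstring{$\ZFC$}{ZFC}}\label{sec:real}

\begin{thm}\label{thm:real}
There are $2^\cont$ pairwise incomparable real Hagendorf types, each of size $\cont$.
\end{thm}

There are only $2^\cont$ sets of reals, so the number of types is optimal. The size cannot be lowered in $\ZFC$ either: in a model of $\BA$ and $\cont=\aleph_2$, no real type of size less than $\cont$ is Hagendorf \cite[Theorems 2.1 and 3.6]{SW}.

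We derive the theorem from a strong failure of Proposition~\ref{prop:notwins} for real types.

\begin{thm}\label{thm:twins}
There are a real type $\psi$ and pairwise incomparable doubling real types $\rho_s$ of size $\cont$, for $s\in{}^\cont2$, such that the strict subtypes of each $\rho_s$ are exactly the subtypes of $\psi$.
\end{thm}

\subsection{Alternating sums}

The next proposition is an abstract form of Ervin's argument in \cite[Theorem 3.7]{SW}.

\begin{prop}\label{prop:alternate}
If $\rho$ and $\tau$ are incomparable doubling types with the same strict subtypes, then $\varphi=(\rho+\tau)\omega$ is Hagendorf.
\end{prop}

\begin{proof}
Since $\omega^*\leq\rho$, the type $\varphi$ is not an ordinal. It embeds in each of its non-empty final segments. If it embedded in a proper initial segment, then it would embed in $(\rho+\tau)n$ for some $n<\omega$. A non-empty final segment of $\varphi$ would then be mapped into a single block, giving $\rho+\tau\leq\rho$ or $\rho+\tau\leq\tau$. Both are impossible.

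Let $\chi<\varphi$, and write $\chi=\sum_{n<\omega}(\rho_n+\tau_n)$ with $\rho_n\leq\rho$ and $\tau_n\leq\tau$. If $\rho\leq\rho_n$ for infinitely many $n$ and $\tau\leq\tau_n$ for infinitely many $n$, then $\varphi\leq\chi$, which is false. So there is $m$ such that either $\rho_n<\rho$ for all $n\geq m$, or $\tau_n<\tau$ for all $n\geq m$. In the first case $\rho_n\leq\tau$ for $n\geq m$, and so $\sum_{n\geq m}(\rho_n+\tau_n)\leq\tau\omega\leq\tau$. In the second case this tail embeds in $\rho$. Either way $\chi\leq(\rho+\tau)(m+1)$, whence $\chi+1\leq\varphi$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:real} from Theorem~\ref{thm:twins}]
For distinct $s,s'\in{}^\cont2$, the type $(\rho_s+\rho_{s'})\omega$ is Hagendorf and has size $\cont$. It is real, since its blocks can be placed in the intervals $(n,n+1)$. If it embeds in $(\rho_t+\rho_{t'})\omega$, then by Lemma~\ref{lem:doubling}(2) each of $\rho_s,\rho_{s'}$ embeds in one of $\rho_t,\rho_{t'}$. This forces $\{s,s'\}=\{t,t'\}$.
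\end{proof}

\subsection{Entire functions}

We identify an entire function with its restriction to $\R$. By the identity theorem, two distinct entire functions agree at only countably many points.

Analytic isomorphisms between countable dense sets of reals go back to Franklin \cite{Franklin}; see also \cite{BS} and \cite{Erdos} for entire functions. We run the usual interpolation argument along a binary tree, and choose the coefficients so that the resulting functions are pointwise ordered.

\begin{lemma}\label{lem:family}
Let $C\subseteq\R\setminus\Q$ be countable. There are entire functions $h_t$, for $t\in{}^\omega2$, each an increasing bijection of $\R$, such that
\begin{enumerate}
\item $h_t[C\cup\Q]=\Q$,
\item if $t<_{\mathrm{lex}}t'$, then $h_t(x)\leq h_{t'}(x)$ for all $x\in\R$, and the inequality is strict for $x\notin C\cup\Q$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $D=C\cup\Q=\{d_k:k<\omega\}$ and $\Q=\{q_k:k<\omega\}$. For finite $F\subseteq D$, let
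\[
p_F(z)=\prod_{d\in F}(z-d)^2e^{-(z-d)^2}.
\]
On $\R$, this function is non-negative, vanishes exactly on $F$ and has bounded derivative. Also $p_{F'}\leq p_F$ on $\R$ whenever $F\subseteq F'$.

For $u\in{}^{<\omega}2$ we define an entire function $g_u$, a finite set $F_u\subseteq D$ and a real $a_u\neq0$. Start with $g_\emptyset(z)=z$, $F_\emptyset=\emptyset$ and $a_\emptyset=1$. If $u$ has length $n$ and $v=u^\frown i$, we require:
\begin{enumerate}[label=(\alph*)]
\item $g_v=g_u+a_vp_{F_u}$, where $a_v<0$ if $i=0$ and $a_v>0$ if $i=1$;
\item $|a_v|\leq|a_u|/3$, $|a_vp_{F_u}(z)|\leq2^{-n}$ for complex $z$ with $|z|\leq n$, and $|a_vp_{F_u}'(x)|\leq2^{-n-2}$ for $x\in\R$;
\item $F_u\subseteq F_v$ and $g_v[F_v]\subseteq\Q$;
\item $d_k\in F_v$ if $n=2k$, and $q_k\in g_v[F_v]$ if $n=2k+1$.
\end{enumerate}

Suppose that the construction has reached $u$. Then $g_u'\geq1/2$ on $\R$, so $g_u$ is an increasing bijection of $\R$. Condition (b) holds whenever $|a_v|$ is small enough, and $g_v$ agrees with $g_u$ on $F_u$ for any choice of $a_v$. If $F_u$ and $g_u$ already meet the demand in (d), put $F_v=F_u$ and take any small $a_v$ of the correct sign. Otherwise there are two cases.

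\underline{Case 1}: $n=2k$. As $p_{F_u}(d_k)>0$, the reals $a$ with $g_u(d_k)+ap_{F_u}(d_k)\in\Q$ are dense. Let $a_v$ be a small one of the correct sign, and put $F_v=F_u\cup\{d_k\}$.

\underline{Case 2}: $n=2k+1$. The point $y=g_u^{-1}(q_k)$ is not in $F_u$. So the quotient $(q_k-g_u(d))/p_{F_u}(d)$ is defined for $d$ near $y$ and tends to $0$ as $d\to y$. It is positive for $d<y$ and negative for $d>y$. Choose $d\in D$ close to $y$ on the appropriate side, let $a_v$ be this quotient, and put $F_v=F_u\cup\{d\}$.

By (b), the functions $g_{t\restriction n}$ converge locally uniformly to an entire function $h_t$, which is real-valued with $h_t'\geq1/2$ on $\R$. It agrees with $g_{t\restriction n}$ on $F_{t\restriction n}$, so (c) and (d) give (1). If $v=u^\frown i$ is an initial segment of $t$, then for real $x$,
\[
|h_t(x)-g_u(x)-a_vp_{F_u}(x)|\leq\sum_{j\geq1}3^{-j}|a_v|\,p_{F_u}(x)=\tfrac12|a_v|\,p_{F_u}(x).
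\]
Hence $h_t-g_u$ vanishes on $F_u$ and has the sign of $a_v$ on $\R\setminus F_u$. Taking for $u$ the longest common initial segment of $t$ and $t'$, we obtain (2).
\end{proof}

For the diagonalization we need two classical results, both of which can be found in \cite[Section 29]{Kechris}.

\begin{fact}\label{fact:dst}
Let $X$ and $Y$ be Polish spaces.
\begin{enumerate}
\item \textup{(Suslin)} Every uncountable analytic subset of $X$ has size $\cont$.
\item \textup{(Mazurkiewicz--Sierpi\'nski)} If $F\subseteq X\times Y$ is analytic, then so is the set of $x\in X$ whose section $F_x$ is uncountable.
\end{enumerate}
\end{fact}

\begin{lemma}\label{lem:escape}
Let $f\colon\R\to\R$ be increasing and let $W$ be a set of fewer than $\cont$ entire functions, none of which agrees with $f$ on a non-empty open interval. Then there are $\cont$ many reals $x$ such that $f(x)\neq w(x)$ for all $w\in W$.
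\end{lemma}

\begin{proof}
Let $\mathcal E$ be the Polish space of entire functions under locally uniform convergence. The set $F=\{(u,x)\in\mathcal E\times\R:u(x)=f(x)\}$ is Borel, so $S=\{u\in\mathcal E:F_u\text{ is uncountable}\}$ is analytic.

\underline{Case 1}: There is $u\in S\setminus W$. Then $F_u$ has size $\cont$, and $F_u\cap F_w$ is countable for each $w\in W$. Thus $F_u\setminus\bigcup_{w\in W}F_w$ has size $\cont$.

\underline{Case 2}: $S\subseteq W$. Then $|S|<\cont$, so $S$ is countable. For each $w\in W$ the set $F_w$ is nowhere dense. Indeed, if it were dense in an open interval, then the monotonicity of $f$ and the continuity of $w$ would give $f=w$ on that interval. So $\R\setminus\bigcup_{w\in S}F_w$ is comeager and has size $\cont$. The sets $F_w$ with $w\in W\setminus S$ are countable, and together they cover fewer than $\cont$ points.
\end{proof}

\subsection{Two extension lemmas}

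Let $G$ be the group of maps $x\mapsto ax+b$ with $a,b\in\Q$ and $a>0$. Let $\mathcal H$ consist of the entire functions $h$ which are increasing bijections of $\R$ and satisfy $h[\Q]\subsetneq\Q$. For $h\in\mathcal H$, the set
\[
C_h=h^{-1}[\Q]\setminus\Q
\]
is countable and non-empty. Note that $G\cap\mathcal H=\emptyset$, and that composing a member of $\mathcal H$ on either side with a member of $G\cup\mathcal H$ gives a member of $\mathcal H$.

For $H\subseteq\mathcal H$, let $\langle H\rangle$ be the closure of $G\cup H$ under composition. Its members are entire, are increasing bijections of $\R$, and map $\Q$ into $\Q$. A composition lies outside $G$ exactly when at least one of its factors comes from $H$.

\begin{definition}
A \emph{configuration} is a triple $(P,H,Z)$, where $P,Z\subseteq\R\setminus\Q$ and $H\subseteq\mathcal H$, such that for all $x\in P$ and $w\in\langle H\rangle$,
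\begin{enumerate}
\item $w(x)\notin Z$,
\item $w(x)\notin P$ unless $w$ is the identity.
\end{enumerate}
It is \emph{small} if $P$, $H$ and $Z$ have size less than $\cont$.
\end{definition}

The points of $P$ will generate our orders, and the points of $Z$ will be kept out of them. The coordinatewise union of an increasing chain of configurations is a configuration.

\begin{lemma}\label{lem:addpoint}
Let $(P,H,Z)$ be a small configuration and let $f\colon\R\to\R$ be increasing. There is a configuration $(P\cup\{x\},H,Z')$ with $x\notin P$ and $Z\subseteq Z'\subseteq Z\cup\{f(x)\}$, such that either $f(x)\in Z'\cup\Q$, or $f$ agrees with a member of $\langle H\rangle$ on a non-empty open interval.
\end{lemma}

\begin{proof}
The sets $W=\langle H\rangle$ and $Y=\{w(y):w\in W,\ y\in P\}$ have size less than $\cont$. All but fewer than $\cont$ reals $x$ satisfy the following:
\begin{itemize}
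\item $x\notin Y\cup\Q$ and $f(x)\notin Y$,
\item $w(x)\notin P\cup Z$ for all $w\in W$,
\item $w(x)\neq x$ for all $w\in W$ other than the identity.
\end{itemize}
The first two items use injectivity, and the third uses the identity theorem. For any such $x$, the triple $(P\cup\{x\},H,Z)$ is a configuration. If $f$ agrees with a member of $W$ on an open interval, this suffices. Otherwise Lemma~\ref{lem:escape} lets us also demand that $f(x)\neq w(x)$ for all $w\in W$, and we put $Z'=Z\cup(\{f(x)\}\setminus\Q)$.
\end{proof}

\begin{lemma}\label{lem:addmap}
Let $(P,H,Z)$ be a small configuration and let $C\subseteq\R\setminus\Q$ be countable and non-empty. There is $h\in\mathcal H$ with $C_h=C$ such that $(P,H\cup\{h\},Z)$ is a configuration.
\end{lemma}

\begin{proof}
The functions $h_t$ of Lemma~\ref{lem:family} belong to $\mathcal H$ and satisfy $C_{h_t}=C$. Every member of $\langle H\cup\{h_t\}\rangle\setminus\langle H\rangle$ has the form
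\[
v_t=w_k\circ h_t\circ w_{k-1}\circ\dots\circ w_1\circ h_t\circ w_0,
\]
with $k\geq1$ and $w_0,\dots,w_k\in\langle H\rangle$. Fix $w_0,\dots,w_k$, as well as $x\in P$ and $z\in P\cup Z$. We show that $v_t(x)=z$ for at most one $t$.

If $w_0(x)\in C\cup\Q$, then $v_t(x)$ is rational for every $t$, while $z$ is not. Otherwise, let $t<_{\mathrm{lex}}t'$. Then $h_t(w_0(x))<h_{t'}(w_0(x))$. The inequality stays strict through the remaining factors, because each $w_i$ is increasing and $a<b$ implies $h_t(a)<h_t(b)\leq h_{t'}(b)$. So $v_t(x)<v_{t'}(x)$.

There are fewer than $\cont$ tuples $(w_0,\dots,w_k,x,z)$, and each excludes at most one $t$. Take $h=h_t$ for any remaining $t$.
\end{proof}

\subsection{The construction}

\begin{proof}[Proof of Theorem~\ref{thm:twins}]
An increasing function $\R\to\R$ is Borel, so we can list all such functions as $\langle f_\xi:\xi<\cont\rangle$. Let $\langle D_\xi:\xi<\cont\rangle$ list the countable sets of irrationals, each of them unboundedly often. We build an increasing sequence of configurations $(P_\xi,H_\xi,Z_\xi)$, for $\xi\leq\cont$, starting from empty sets and taking unions at limits. We will have
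\[
P_\xi=\{x_\zeta^i:\zeta<\xi,\ i<2\},
\]
where the points $x_\zeta^i$ are pairwise distinct. Each step adds finitely many objects, so the configurations with $\xi<\cont$ are small.

Let $O_\zeta^i=\{g(x_\zeta^i):g\in G\}$. This is a countable dense set of irrationals. For $s\in{}^\cont2$, define
\begin{align*}
K^\xi&=\{w(x):x\in P_\xi,\ w\in\langle H_\xi\rangle\setminus G\}\setminus\Q,\\
A_s^\xi&=K^\xi\cup\bigcup_{\zeta<\xi}O_\zeta^{s(\zeta)}.
\end{align*}
These sets increase with $\xi$ and are continuous at limits. The step from $\xi$ to $\xi+1$ has two parts.
\begin{enumerate}[label=(\roman*)]
\item Apply Lemma~\ref{lem:addpoint} twice in succession, both times to $f_\xi$. Call the two new points $x_\xi^0$ and $x_\xi^1$.
\item If $D_\xi\cap A_s^\xi$ is dense in $\R$ for \emph{every} $s\in{}^\cont2$, then apply Lemma~\ref{lem:addmap} to add a function $h$ with $C_h=D_\xi$. Otherwise add no function.
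\end{enumerate}

Let $P$, $H$, $Z$, $K$ and $A_s$ be the objects at stage $\cont$. If $w(x)=g(y)$ with $x,y\in P$, $w\in\langle H\rangle$ and $g\in G$, then $g^{-1}\circ w$ is the identity, so $w\in G$ and $x=y$. Therefore the orbits $O_\zeta^i$ are pairwise disjoint and disjoint from $K$. Each $A_s$ is dense in $\R$, has size $\cont$, is invariant under $G$, and is disjoint from $Z\cup\Q$. By (ii),
\begin{equation}\tag{$*$}\label{eq:dense}
C_h\cap A_s\text{ is dense in }\R\text{ for all }h\in H\text{ and }s\in{}^\cont2.
\end{equation}

\begin{claim}\label{cl:homog}
For all rationals $p<q$, the orders $A_s$ and $A_s\cap(p,q)$ are isomorphic.
\end{claim}

\begin{proof}
Take an increasing sequence $\langle r_n:n\in\mathbb Z\rangle$ of rationals with infimum $p$ and supremum $q$. Map each $[n,n+1]$ onto $[r_n,r_{n+1}]$ by an element of $G$. As $A_s$ is invariant under $G$, the resulting increasing bijection $\R\to(p,q)$ maps $A_s$ onto $A_s\cap(p,q)$.
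\end{proof}

\begin{claim}\label{cl:small}
If $C\subseteq A_s$ is countable and dense in $\R$, then $A_s\setminus C$ embeds in $K$.
\end{claim}

\begin{proof}
The set $I=\{\zeta<\cont:C\cap O_\zeta^{s(\zeta)}\neq\emptyset\}$ is countable. Put
\[
D=C\cup\bigcup_{\zeta\in I}O_\zeta^{1-s(\zeta)}.
\]
Then $D$ is a countable set of irrationals and $D\cap A_s=C$. Since $\cf(\cont)>\omega$, we can choose $\xi<\cont$ with $D_\xi=D$, $I\subseteq\xi$ and $C\cap K\subseteq K^\xi$.

Let $s'\in{}^\cont2$. If $s'$ agrees with $s$ on $I$, then $D\cap A_{s'}^\xi$ contains $C$. If $s'(\zeta)\neq s(\zeta)$ for some $\zeta\in I$, then it contains $O_\zeta^{s'(\zeta)}$. In both cases it is dense. So at step $\xi$ we added a function $h$ with $C_h=D$.

Now let $a\in A_s\setminus C$, and write $a=w(x)$ with $x\in P$ and $w\in\langle H\rangle$. Since $a\notin D\cup\Q$, the value $h(a)$ is irrational. Since $h\circ w\in\langle H\rangle\setminus G$, we get $h(a)\in K$. Thus $h$ embeds $A_s\setminus C$ in $K$.
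\end{proof}

\begin{claim}\label{cl:rigid}
If $e\colon A_s\to A_{s'}$ is increasing, then $s=s'$ and the range of $e$ is not contained in $K$.
\end{claim}

\begin{proof}
As $A_s$ is dense in $\R$, the formula $f(x)=\sup\{e(a):a\in A_s,\ a\leq x\}$ defines an increasing function $f\colon\R\to\R$ extending $e$. Say $f=f_\xi$. We have $x_\xi^{s(\xi)}\in A_s$, so $f(x_\xi^{s(\xi)})$ lies in $A_{s'}$ and not in $Z\cup\Q$. By (i), $f$ must agree with some $w\in\langle H\rangle$ on a non-empty open interval $J$.

Suppose that $w\notin G$. Then $w=w'\circ h\circ g$ for some $g\in G$, $h\in H$ and $w'\in\langle H\rangle$. By \eqref{eq:dense} and the invariance of $A_s$ under $G$, there is $a\in A_s\cap J$ with $g(a)\in C_h$. But then $e(a)=w'(h(g(a)))$ is rational, which is impossible.

So $w\in G$. For any $\zeta<\cont$, pick $a\in O_\zeta^{s(\zeta)}\cap J$. Then $e(a)=w(a)$ belongs to $O_\zeta^{s(\zeta)}\cap A_{s'}$. Hence $s'(\zeta)=s(\zeta)$ and $e(a)\notin K$.
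\end{proof}

Let $\rho_s$ be the type of $A_s$ and let $\psi$ be the type of $K$. The types $\rho_s$ are doubling by Claim~\ref{cl:homog}. By Claim~\ref{cl:rigid}, they are pairwise incomparable and $\psi<\rho_s$. So every subtype of $\psi$ is a strict subtype of $\rho_s$. Conversely, let $B\subseteq A_s$ be such that $A_s\not\leq B$. By Claim~\ref{cl:homog}, $A_s\setminus B$ meets every non-empty open interval, so it contains a countable dense set $C$. By Claim~\ref{cl:small}, $B\subseteq A_s\setminus C$ embeds in $K$.
\end{proof}

\section{Open questions}\label{sec:questions}

We first go through the six questions in \cite[Section 6]{SW}. Theorem~\ref{thm:nosigma} answers Question 6.6 there, which is Larson's. Questions 6.1 and 6.7 ask whether there may be no real Hagendorf orders, or none at all, and Theorem~\ref{thm:real} excludes both. Question 6.4 asks whether $\CH$ and a real Hagendorf order yield a Suslin tree. They do not, since Jensen showed that $\CH$ is consistent with there being no Suslin trees, see \cite{DJ}.

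For the other two, let $X\subseteq\R$ have type $(\rho_s+\rho_{s'})\omega$, where $s\neq s'$. Remove a countable dense set from each block of $X$. By Claim~\ref{cl:small}, the remainder embeds in $\psi\omega\leq\rho_s$, so its type is strictly smaller than that of $X$. Question 6.5 asks whether a real Hagendorf order of size $\cont\geq\aleph_2$ can be made strictly smaller by removing countably many points. We see that there is such an order whenever $\CH$ fails.

Finally, $X$ remains Hagendorf in every forcing extension without new reals. Indeed, countable sets of reals and increasing functions $\R\to\R$ are coded by reals, so Claims~\ref{cl:homog}, \ref{cl:small} and~\ref{cl:rigid} persist. In particular, forcing with a Suslin tree cannot destroy this property of $X$. So the tree asked for in Question 6.3, which would destroy it by \cite[Lemma 6.2]{SW}, does not exist for this $X$, even under $\diamondsuit$.

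Our examples all have size $\cont$ and countable cofinality. Examples of size $\aleph_1$ exist under $\CH$ by Theorem~\ref{thm:real}, and under $\MA_{\aleph_1}$ or $\BA$ by \cite{SW}.

\begin{quest}
Does $\ZFC$ prove that there is a Hagendorf order of size $\aleph_1$?
\end{quest}

\begin{quest}
Does $\ZFC$ prove that there are Hagendorf orders of arbitrarily large size?
\end{quest}

\begin{quest}
Can a Hagendorf order have uncountable cofinality?
\end{quest}

\end{document}
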